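\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\tE}{\tau_{\rm E}}
\newcommand{\HI}{H_{\rm I}}

\begin{document}
\title{Heavy quark master equations in the Lindblad form at all times and masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a Lindblad equation for heavy quarks in a weakly coupled quark-gluon plasma whose error does not grow with time, heavy quark mass, or volume.
We start from the Gaussian influence functional, with an Ohmic spectral function and a cutoff on the energy transfer.
The equation is built on the Hamiltonian of mean force and leaves the exact equilibrium state stationary.
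In the norm defined by this state, we prove that its error is of order $\Gamma\tE$, the scattering rate times the correlation time of the medium.
No relaxation time enters the bound, so it covers heavy quark thermalization, diffusion, and quarkonium dissociation.
We also show that this order is optimal, and that the stochastic potential and the universal Lindblad equation obey no such bound.
\end{abstract}

\maketitle

\section{Introduction}
Heavy quarks and quarkonia keep a record of the quark-gluon plasma (QGP) because they respond to it slowly.
Their evolution is best described by a master equation in the Lindblad form \cite{Lindblad}, which keeps the density matrix positive and can be solved with stochastic wave functions.
Akamatsu \cite{Akamatsu} derived such equations from the influence functional \cite{FV} of weakly coupled QCD.
That derivation expands in time derivatives of the color density and needs a binding energy $M\alpha^2\ll gT$.
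The resulting steady state is only approximately thermal \cite{Review}.

Related equations have since been obtained in nonrelativistic QCD \cite{BE}, in the dipole limit \cite{BESV}, and in the quantum optical regime \cite{YM}.
Recently the restriction on the binding energy was lifted.
Reference~\cite{BLMV} does so at the price of the Lindblad form.
Reference~\cite{DBGG} keeps that form by using the universal Lindblad equation of Nathan and Rudner \cite{NR}, and leaves the approach to equilibrium as an open problem.
To our knowledge, none of these equations has been shown to remain accurate until the heavy quarks thermalize.

\subsection{Time scales and known error bounds}
The small parameter of a Markovian description is
\begin{equation}
\epsilon=\Gamma\tE\sim g,
\end{equation}
where $\Gamma\sim g^2T$ is the scattering rate and $\tE\sim1/gT$ is the correlation time of the medium.
For general systems, the known error bounds for Lindblad equations grow at least as fast as $\epsilon\Gamma t$ \cite{NR,SA}.
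Table~\ref{tab:scales} shows that they expire before a heavy quark thermalizes, and before a bound state of size $l\ll1/(\sqrt g\,T)$ dissociates.
Generators of higher order are more accurate \cite{AN}, but need not have the Lindblad form.

\begin{table}[b]
\begin{tabular}{l|c}
\hline
Color relaxation, $1/\Gamma$ & $1/g^2T$\\
Range of the general error bounds, $1/\epsilon\Gamma$ & $1/g^3T$\\
Dissociation of a small bound state & $1/g^4T^3l^2$\\
Kinetic equilibration & $M/g^4T^2$\\
\hline
\end{tabular}
\caption{Time scales at weak coupling, up to logarithms. The physical ones are taken from Ref.~\cite{Akamatsu}.}
\label{tab:scales}
\end{table}

Bounds uniform in time are also known \cite{Merkli,IM,PC}.
The closest to our work is that of Pei and Chen \cite{PC}.
They construct a Lindblad equation with detailed balance and prove that its error is $\mathcal O(\epsilon)$ at all times.
Their proof is for a fixed finite-dimensional system, which is assumed to relax in a time of order $1/\Gamma$.
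Heavy quarks violate this assumption, since their relaxation times diverge with the mass and with the volume.

\subsection{Summary of main results}
Let $\beta=1/T$. We define the Hamiltonian of mean force $H_*$ and the exact reduced equilibrium state $\rho_*$ by
\begin{equation}
\label{eq:Hstar}
\sigma\equiv e^{-\beta H_*}=\frac{\Tr_{\rm E}e^{-\beta H_{\rm tot}}}{Z_{\rm E}},\qquad
\rho_*=\frac{\sigma}{\Tr\sigma},
\end{equation}
where $Z_{\rm E}$ is the partition function of the medium alone.
The master equation is $\dot\rho=\cL\rho$ with
\begin{equation}
\label{eq:master}
\cL\rho=-i[H_*+B,\rho]+\sum_\mu\Bigl(L_\mu\rho L_\mu^\dagger-\frac12\{L_\mu^\dagger L_\mu,\rho\}\Bigr).
\end{equation}
The operators $L_\mu$ and $B$ are given in Eqs.~\eqref{eq:theta}--\eqref{eq:B}, and $\cL\rho_*=0$.
Their algebraic form, and the idea of fixing them by matching at resonance, are those of Ref.~\cite{PC}, where $H_*$ is truncated at first order in $\epsilon$.
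See Refs.~\cite{CKG,TT} for earlier steps in this direction.
What is new here is that, with $H_*$ left untruncated, the following three results hold.

First, let $\rho_{\rm S}(t)$ be the state evolved from $\rho_0$ by the influence functional, with no Markov or ladder approximation.
Assume conditions (i)--(iii) of Sec.~\ref{sec:model}, which contain one number $K$.
There are constants $C$ and $\epsilon_0>0$, depending on $K$ only, such that for $\epsilon\le\epsilon_0$
\begin{equation}
\label{eq:main}
\boxed{\ \bigl|\Tr X\bigl(\rho_{\rm S}(t)-e^{t\cL}\rho_0\bigr)\bigr|
\le C\epsilon\,\bigl(\Tr\rho_0^2\rho_*^{-1}\bigr)^{1/2}\bigl(\Tr\rho_*X^\dagger X\bigr)^{1/2}\ }
\end{equation}
for every $t\ge0$, every $\rho_0$, and every operator $X$.
In particular, $C$ and $\epsilon_0$ do not depend on the mass, the volume, the level spacings, or any relaxation time.

Second, let $\Phi(z)=\int_0^\infty dt\,e^{-zt}\langle X^\dagger e^{iH_{\rm tot}t}Xe^{-iH_{\rm tot}t}\rangle$ be a correlation function in the coupled equilibrium state, and let $\Phi_{\rm L}(z)$ be the prediction of Eq.~\eqref{eq:master}.
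Under the same conditions, for all ${\rm Re}\,z>0$,
\begin{equation}
\label{eq:spectral}
|\Phi(z)-\Phi_{\rm L}(z)|\le C\bigl(\epsilon\,{\rm Re}\,\Phi_{\rm L}(z)+\tE\Tr\rho_*X^\dagger X\bigr).
\end{equation}
A peak is thus reproduced with a small relative error, however narrow it is.

Third, no semigroup achieves an error $o(\epsilon)$ in Eq.~\eqref{eq:main}.
Moreover, Eq.~\eqref{eq:main} is false for the equations of Refs.~\cite{Akamatsu,DBGG}, and also when $H_*$ is truncated as in Ref.~\cite{PC}.
In each case the error can be of order one at arbitrarily small $\epsilon$.

The idea of the proof is that every neglected term contains two commutators with the color density, as the dissipator does.
It is then a small correction relative to the dissipator, also for slow processes.

Section~\ref{sec:IF} obtains this structure from the influence functional.
Section~\ref{sec:master} constructs the master equation and proves Eq.~\eqref{eq:main}.
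The other two results are proved in Sec.~\ref{sec:long}, and Sec.~\ref{sec:summary} concludes.
The appendixes contain the estimates.

\section{Influence functional of heavy quarks}
\label{sec:IF}

\subsection{Model and region of validity}
\label{sec:model}
We take $n$ heavy quarks and antiquarks in a periodic box of volume $\mathcal V$.
Their Hamiltonian $H$ contains the kinetic energy and the instantaneous color potential.
They couple to the medium through the modes of the color density,
\begin{equation}
A_{\vec ka+}=\frac1n\sum_{j=1}^n\cos(\vec k\cdot\vec x_j)\,t^a_j,\qquad
A_{\vec ka-}=\frac1n\sum_{j=1}^n\sin(\vec k\cdot\vec x_j)\,t^a_j,
\end{equation}
where $t_j^a$ is $t^a$ for a quark and $-t^{a*}$ for an antiquark.
We write $\mu=(\vec k,a,\pm)$ with $\vec k\ne0$.
The $A_\mu$ are Hermitian, with operator norm $\|A_\mu\|_\infty\le1$.

Before coarse graining, the influence functional of Ref.~\cite{Akamatsu} is quadratic in the color density.
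It is therefore generated by
\begin{equation}
H_{\rm tot}=H+H_{\rm E}+\HI,\qquad \HI=\sum_\mu A_\mu\phi_\mu,
\end{equation}
with Gaussian fields $\phi_\mu$ and the initial state $\rho_0\otimes\rho_{\rm E}$, where $\rho_{\rm E}=e^{-\beta H_{\rm E}}/Z_{\rm E}$.
The propagator is $\langle\phi_\mu(t)\phi_{\mu'}(0)\rangle=\delta_{\mu\mu'}G_\mu(t)$ with
\begin{equation}
G_\mu(t)=\int\frac{d\omega}{2\pi}e^{-i\omega t}\gamma_\mu(\omega),\qquad
\gamma_\mu(\omega)=\frac{n^2g^2}{\mathcal V}\tilde G^>_{00}(\omega,\vec k)=e^{\beta\omega}\gamma_\mu(-\omega).
\end{equation}
The word ``exact'' always refers to this model.

We assume that there are $\tE$, $W$, $K$, and rates $\Gamma_\mu$ with finite sum $\Gamma=\sum_\mu\Gamma_\mu$, such that the following conditions hold.
\begin{enumerate}
\item[(i)] Finite memory: $|G_\mu(t-iy)|\le(\Gamma_\mu/\tE)e^{-|t|/\tE}$ for $0\le y\le\beta$, and $\beta\le K\tE$.
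\item[(ii)] Finite energy transfer: $A_\mu$ connects eigenstates of $H$ only if $|E-E'|\le W$, and $W\tE\le K$.
\item[(iii)] Ohmic damping: $\gamma_\mu(\omega)\ge\Gamma_\mu/K$ for $|\omega|\le W+1/\tE$.
\end{enumerate}
The number $K$ is arbitrary, so level spacings need not be small compared to $1/\tE$ or $T$.

Reference~\cite{Akamatsu} uses an Ohmic spectral function with a cutoff $\Omega$.
With a smooth cutoff, and in terms of the function $D$ of that paper, it reads
\begin{equation}
\label{eq:ohmic}
g^2\tilde G^>_{00}(\omega,\vec k)=-\tilde D(\vec k)\,\frac{\beta\omega}{1-e^{-\beta\omega}}\,e^{-\omega^2/\Omega^2}.
\end{equation}
For $\Omega\le T$, shifting the $\omega$ contour by $\pm i\Omega$ gives (i) with $\tE=1/\Omega$ and $\Gamma\propto|D(\vec0)|\sim g^2T$.
Condition (iii) then holds with $K$ depending only on $W/\Omega$.

Condition (ii) holds on a spatial lattice, with one $W$ for all masses above a given value.
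It also holds for a single quark with $H=\sqrt{\vec p^{\,2}+M^2}$ and modes $|\vec k|\le W$.
For other Hamiltonians, including the continuum Coulomb problem, it is a regularization of the vertex.
One multiplies the matrix elements of $A_\mu$ by a smooth even cutoff function of $(E-E')/W$.
This is a time average of $A_\mu$, so it keeps all symmetries and changes the norm by at most a fixed factor, which we absorb into $\phi_\mu$.

To avoid questions of domains, we keep only the eigenstates of $H$ below some energy.
This preserves (ii), and no constant will depend on that energy.
Operator identities involving the medium may be derived with finitely many oscillators.
They relate Wick series that converge on bounded time intervals and are continuous in $G_\mu$, so they extend to a continuous spectrum.

\subsection{Norms}
From now on we set $\tE=1$, so that $\Gamma_\mu=\epsilon p_\mu$ with $\sum_\mu p_\mu=1$.
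The letter $C$ denotes constants that depend only on $K$, and $w(t)$ denotes functions of the form $C(1+|t|)^C$.
Both may change from line to line, and $\epsilon$ is always small enough in terms of $K$.
We call a kernel \emph{rapid} if it decays faster than every power, with constants that depend only on $K$ and the power.

Let $h=H_*-H$, and let $\cH$, $\cH_*$, and $\cH_0$ be the commutators with $H_{\rm tot}$, $H_*$, and $H$.
We write $X(z)=e^{iz\cH_*}X$ and $X^0(z)=e^{iz\cH_0}X$.
We fix a smooth step $\chi_0$ with $\chi_0(s)=1$ for $s\le0$ and $\chi_0(s)=0$ for $s\ge1$, and put $\chi(\nu)=\chi_0(|\nu|-W)$.
The frequency components of the color density are defined by
\begin{equation}
A_\mu(t)=\sum_\nu e^{-i\nu t}A_{\mu\nu},\qquad
\bar A_{\mu\nu}=\chi(\nu)A_{\mu\nu},\qquad
\bar A_\mu=\sum_\nu\bar A_{\mu\nu}.
\end{equation}
They obey $A_{\mu\nu}^\dagger=A_{\mu,-\nu}$ and $\sigma A_{\mu\nu}=e^{\beta\nu}A_{\mu\nu}\sigma$.

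For operators of the total system we use the inner product
\begin{equation}
\langle O',O\rangle=Z_{\rm E}^{-1}\Tr\bigl(e^{-\beta H_{\rm tot}}O'^\dagger O\bigr),\qquad \|O\|^2=\langle O,O\rangle .
\end{equation}
On heavy quark operators it equals $\Tr\sigma Y^\dagger X$.
Both $\cH$ and $\cH_*$ are self-adjoint for it.
We also need $\langle Y,X\rangle_0=\Tr e^{-\beta H}Y^\dagger X$ and its norm $\|\cdot\|_0$.

The extent to which the medium acts on an observable is measured by
\begin{equation}
N(X)^2=\sum_\mu p_\mu\int\frac{dt}{(1+t^2)^2}\bigl\|[A^0_\mu(t),X]\bigr\|_0^2 .
\end{equation}
Slow observables, such as the momentum of a very heavy quark, have $N(X)\ll\|X\|$.
For an operator $\Xi$, a superoperator $\mathcal A$, and a family of operators $J=(J_\mu)$, let $N^*(\Xi)$, $\|\mathcal A\|_N$, and $\ell(J)$ be the best constants in
\begin{gather}
|\langle Y,\Xi\rangle|\le N^*(\Xi)N(Y),\qquad
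|\langle Y,\mathcal AX\rangle|\le\|\mathcal A\|_N\,N(Y)N(X),\nonumber\\
\sum_\mu p_\mu\|[J_\mu,X]\|_0^2\le\ell(J)^2N(X)^2 .
\end{gather}
A single operator counts as a constant family.
We write $\mathcal O_N(\delta)$ for a superoperator with $\|\cdot\|_N\le C\delta$.
Finally, let $|J|=\sup_\mu\max\{\|J_\mu\|_\infty,\|J^0_\mu(-i\beta/2)\|_\infty\}$.
Then
\begin{equation}
\label{eq:leibniz}
\|JXJ'\|_0\le|J|\,|J'|\,\|X\|_0,\qquad
\ell(JJ')\le|J|\,\ell(J')+\ell(J)\,|J'| .
\end{equation}

In Appendix~\ref{app:A} we prove that, for $z=t+iy$ with $|y|\le2\beta$,
\begin{gather}
\label{eq:F1}
|\langle Y,X\rangle-\langle Y,X\rangle_0|\le C\epsilon\|Y\|\|X\|,\qquad N(X)\le C\|X\|,\\
\label{eq:F2}
\|X(t)-X^0(t)\|\le\epsilon w(t)N(X),\qquad N(X(t))\le w(t)N(X),\\
\label{eq:F3}
|A(z)|+|A^0(z)|\le C,\qquad |h(z)|\le C\epsilon,\qquad \ell(A(z))\le w(t),\\
\label{eq:F4}
\ell(h(z))+\ell\bigl(A(z)-A^0(z)\bigr)+\ell\bigl(A(z)-\bar A(z)\bigr)\le\epsilon w(t).
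\end{gather}
By Eq.~\eqref{eq:F1}, the two norms are equivalent, $\|\Xi\|\le CN^*(\Xi)$, and $\|\mathcal AX\|\le C\|\mathcal A\|_NN(X)$.

A kernel $q_\mu(\nu,\nu')$ defines a superoperator $\cD[q]$ by
\begin{equation}
\label{eq:Dq}
\langle Y,\cD[q]X\rangle=\sum_{\mu\nu\nu'}q_\mu(\nu,\nu')\bigl\langle[\bar A_{\mu\nu'},Y],[\bar A_{\mu\nu},X]\bigr\rangle .
\end{equation}
We call $q$ \emph{regular} if $q_\mu/\Gamma_\mu$ and each of its derivatives are bounded in terms of $K$ for $|\nu|,|\nu'|\le W+1$.
By Fourier transformation, the right side is then
$\sum_\mu\Gamma_\mu\int dt\,dt'\,k_\mu(t,t')\langle[A_\mu(t'),Y],[A_\mu(t),X]\rangle$ with rapid $k_\mu$.
We obtain
\begin{equation}
\label{eq:Dprop}
\|\cD[q]\|_N\le C\epsilon,\qquad [\cH_*,\cD[q]]=\cD[(\nu'-\nu)q].
\end{equation}
The first relation follows from Eq.~\eqref{eq:F3}.
For the second, take $\cH_*X=\omega X$ and $\cH_*Y=\omega'Y$, and note that only terms with $\omega'-\nu'=\omega-\nu$ contribute.

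\subsection{Exact equation of motion}
We use two projections onto heavy quark operators.
One is the average $P_0O=\Tr_{\rm E}(\rho_{\rm E}O)$.
The other is Mori's orthogonal projection $P$ for the inner product $\langle\cdot,\cdot\rangle$ \cite{Mori}.
Put $Q_0=1-P_0$, $Q=1-P$, and
\begin{equation}
X_t=P_0e^{it\cH}X,\qquad \hat X_t=Pe^{it\cH}X.
\end{equation}
Then $\Tr X\rho_{\rm S}(t)=\Tr\rho_0X_t$, while $\hat X_t$ gives the equilibrium correlation functions.

Since $Q_0\cH X=[\HI,X]$, solving the equation of motion for $Q_0e^{it\cH}X$ gives
\begin{equation}
e^{it\cH}X=X_t+i(\cJ*X)_t,\qquad \cJ(t)X\equiv e^{itQ_0\cH}[\HI,X],
\end{equation}
where $(\cJ*X)_t=\int_0^tds\,\cJ(t-s)X_s$.
Applying $P$ and $iP\cH=iP\cH P+iP\cH Q$, we find
\begin{equation}
\label{eq:exact}
\hat X_t=X_t+i(P\cJ*X)_t,\qquad
\frac{d}{dt}\hat X_t=i(\cH_*+\cT)\hat X_t-(\cK*X)_t,
\end{equation}
with $\cT=P\cH-\cH_*$ and $\cK(t)=P\cH Q\cJ(t)$.

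\subsection{Perturbative expansion}
In Appendix~\ref{app:B} we bound the diagrams for these quantities to all orders.
The result is
\begin{gather}
\label{eq:J}
\|P\cJ(t)X\|\le C\epsilon e^{-t/4}N(X),\\
\label{eq:K}
\cK(t)=\cK_1(t)+\mathcal O_N(\epsilon^2e^{-t/4}),\qquad
\langle Y,\cK_1(t)X\rangle=\sum_\mu G_\mu(-t)\bigl\langle[A_\mu,Y],e^{it\cH_*}[A_\mu,X]\bigr\rangle,\\
\label{eq:T}
\cT=\cD[q^{\rm T}]+\mathcal O_N(\epsilon^2),
\end{gather}
with the regular kernel
\begin{equation}
\label{eq:qT}
q^{\rm T}_\mu(\nu,\nu')=\frac{\nu-\nu'}{2\sinh[\beta(\nu-\nu')/2]}\int_0^\beta\!ds\int_0^s\!ds'\,
G_\mu(-i(s-s'))\,e^{\nu(\beta/2-s')+\nu'(s-\beta/2)} .
\end{equation}
Equation~\eqref{eq:T} is where the exact $H_*$ is needed.
An error $\delta H$ in $H_*$ would add $[\delta H,\cdot\,]$ to $\cT$, and this contains only one commutator.

\subsection{Coarse graining in time}
We remove the memory term by a change of variable.
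Define
\begin{equation}
\cM(s)=\int_s^\infty du\,e^{-i(u-s)\cH_*}\cK(u),\qquad X'_t=\hat X_t-(\cM*X)_t .
\end{equation}
By Eqs.~\eqref{eq:F2} and \eqref{eq:K}, $\|\cM(s)\|_N\le C\epsilon e^{-s/4}$.
Because $d\cM/ds=i\cH_*\cM-\cK$, Eq.~\eqref{eq:exact} becomes
\begin{equation}
\label{eq:local}
\frac{d}{dt}X'_t=i\cH_*X'_t+i\cT\hat X_t-\cM(0)X_t .
\end{equation}
The term $\cK_1$ contributes $\sum_\mu\int_0^\infty du\,G_\mu(-u)\langle[A_\mu(-u),Y],[A_\mu,X]\rangle$ to $\langle Y,\cM(0)X\rangle$.
By Eq.~\eqref{eq:F4}, replacing $A$ with $\bar A$ here costs $\mathcal O_N(\epsilon^2)$.
Hence
\begin{equation}
\label{eq:qex}
\cM(0)-i\cT=\cD[q^{\rm ex}]+\mathcal O_N(\epsilon^2),\qquad
q^{\rm ex}_\mu=\int_0^\infty du\,G_\mu(-u)e^{-i\nu'u}-iq^{\rm T}_\mu .
\end{equation}
This kernel is regular by (i).
To evaluate it at $\nu'=\nu$, insert the Fourier representation of $G_\mu$ and put $\xi=\omega-\nu$.
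The $u$ integral gives $\pi\delta(\xi)+i\,{\rm p.v.}\,\xi^{-1}$, and Eq.~\eqref{eq:qT} gives $(e^{-\beta\xi}-1+\beta\xi)/\beta\xi^2$.
Therefore
\begin{equation}
\label{eq:diag}
q^{\rm ex}_\mu(\nu,\nu)=\frac{\gamma_\mu(\nu)}2-\frac i\beta\,{\rm p.v.}\!\int\frac{d\omega}{2\pi}\,
\gamma_\mu(\omega)\frac{e^{-\beta(\omega-\nu)}-1}{(\omega-\nu)^2}.
\end{equation}

\section{Master equations in the Lindblad form}
\label{sec:master}

\subsection{Full master equation}
We look for a kernel that agrees with Eq.~\eqref{eq:diag} at $\nu'=\nu$ and yields a Lindblad generator.
Define a phase by $\theta_\mu(0)=0$ and
\begin{equation}
\label{eq:theta}
\theta_\mu'(\nu)=\frac1{2\gamma_\mu(\nu)}\,{\rm p.v.}\!\int\frac{d\omega}{2\pi}\,
\gamma_\mu(\omega)\frac{e^{-\beta(\omega-\nu)}-1}{(\omega-\nu)^2}.
\end{equation}
Since $e^{-\beta\omega/2}\gamma_\mu(\omega)$ is even, $\theta'_\mu$ is odd and $\theta_\mu$ is even.
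With $x=\beta(\nu-\nu')/2$ and $\vartheta=\theta_\mu(\nu)-\theta_\mu(\nu')$, the operators in Eq.~\eqref{eq:master} are
\begin{align}
\label{eq:L}
L_\mu&=\sum_\nu\sqrt{\gamma_\mu(\nu)}\,e^{i\theta_\mu(\nu)}\bar A_{\mu\nu},\\
\label{eq:B}
B&=\frac12\sum_{\mu\nu\nu'}\sqrt{\gamma_\mu(\nu)\gamma_\mu(\nu')}
\Bigl(\sin\vartheta\coth\frac x2-i\cos\vartheta\tanh\frac x2\Bigr)\bar A^\dagger_{\mu\nu'}\bar A_{\mu\nu}.
\end{align}
Values at $\nu=\nu'$ are defined by continuity.
Exchanging $\nu$ and $\nu'$ shows that $B$ is Hermitian.

We claim that the generator acting on observables is
\begin{equation}
\label{eq:Ldag}
\cL^\dagger=i\cH_*-\cD[q^{\rm L}],\qquad
q^{\rm L}_\mu=\sqrt{\gamma_\mu(\nu)\gamma_\mu(\nu')}\Bigl(\frac{\cos\vartheta}{1+e^x}+\frac{i\sin\vartheta}{1-e^x}\Bigr).
\end{equation}
We suppress $\mu$ in checking this.
The adjoint of $[\bar A_{\nu'},\cdot\,]$ is $Z\mapsto\bar A^\dagger_{\nu'}Z-e^{-\beta\nu'}Z\bar A^\dagger_{\nu'}$.
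After the substitution $(\nu,\nu')\to(-\nu',-\nu)$ in the second part, Eq.~\eqref{eq:Dq} gives
\begin{equation}
-\cD[q]X=\sum_{\nu\nu'}\Bigl[(q+q^\sharp)\bar A^\dagger_{\nu'}X\bar A_\nu
-q\,\bar A^\dagger_{\nu'}\bar A_\nu X-q^\sharp X\bar A^\dagger_{\nu'}\bar A_\nu\Bigr],
\end{equation}
where $q^\sharp(\nu,\nu')=e^{\beta\nu}q(-\nu',-\nu)$.
For $q=q^{\rm L}$ we have $q^\sharp=e^xq^*$.
Thus $q+q^\sharp=\sqrt{\gamma(\nu)\gamma(\nu')}\,e^{i\vartheta}$, and $i(q-q^\sharp)/2$ is the kernel of $B$.
The right side is then $L^\dagger XL-\frac12\{L^\dagger L,X\}+i[B,X]$, as claimed.

Setting $Y=1$ in Eq.~\eqref{eq:Dq} gives $\cL\rho_*=0$.
Any Lindblad generator obeys $\cL^\dagger(Z^\dagger Z)-(\cL^\dagger Z)^\dagger Z-Z^\dagger\cL^\dagger Z=\sum_\mu[L_\mu,Z]^\dagger[L_\mu,Z]$.
Averaging with $\sigma$, we get
\begin{equation}
\label{eq:diss}
2\,{\rm Re}\langle Z,\cL^\dagger Z\rangle=-\sum_\mu\|[L_\mu,Z]\|^2 .
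\end{equation}

Equations \eqref{eq:diag} and \eqref{eq:theta} give $\theta'/\beta=-{\rm Im}\,q^{\rm ex}(\nu,\nu)/2\gamma$.
By (iii), $\vartheta/x$ therefore has bounded derivatives, and $q^{\rm L}$ is regular.
Its diagonal value is $\gamma/2-2i\gamma\theta'/\beta=q^{\rm ex}(\nu,\nu)$.
It follows that the kernel in
\begin{equation}
\cS=\cD\Bigl[\frac{q^{\rm L}-q^{\rm ex}}{i(\nu'-\nu)}\Bigr]
\end{equation}
is regular too.
By Eq.~\eqref{eq:Dprop},
\begin{equation}
\label{eq:S}
\|\cS\|_N\le C\epsilon,\qquad \cD[q^{\rm ex}]+i[\cH_*,\cS]=\cD[q^{\rm L}].
\end{equation}

\subsection{Error of the master equation}
Put $X''_t=(1+\cS)X'_t$ and
\begin{equation}
\bar N_t=N(X_t)+\int_0^tds\,e^{-(t-s)/4}N(X_s).
\end{equation}
By Eq.~\eqref{eq:J} and the bounds on $\cM$ and $\cS$,
\begin{equation}
\label{eq:close}
\|\hat X_t-X_t\|+\|X'_t-X_t\|+\|X''_t-X_t\|\le C\epsilon\bar N_t .
\end{equation}
In Eq.~\eqref{eq:local} we replace $\hat X_t$ and $X_t$ with $X'_t$ and use Eq.~\eqref{eq:qex}.
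This gives $\dot X'_t=(i\cH_*-\cD[q^{\rm ex}])X'_t+\Xi'_t$ with $N^*(\Xi'_t)\le C\epsilon^2\bar N_t$.
Multiplying by $1+\cS$ and using Eq.~\eqref{eq:S}, we arrive at
\begin{equation}
\label{eq:forced}
\dot X''_t=\cL^\dagger X''_t+\Xi_t,\qquad X''_0=X+\cS X,\qquad N^*(\Xi_t)\le C\epsilon^2\bar N_t,
\end{equation}
where $\Xi_t=(\cD[q^{\rm L}]\cS-\cS\cD[q^{\rm ex}])X'_t+(1+\cS)\Xi'_t$.

It remains to show that the effect of $\Xi_t$ does not accumulate.
The argument is in the spirit of Kato's theory of smooth perturbations \cite{Kato}.
Let $\dot Z_t=\cL^\dagger Z_t+\Xi_t$ with any source $\Xi_t$.
Integrals and suprema below are over an arbitrary finite interval $[0,t_1]$.
Appendix~\ref{app:C} shows that
\begin{equation}
\label{eq:obs}
\int N(Z_t)^2\le C\Bigl(\frac1\epsilon\int\sum_\mu\|[L_\mu,Z_t]\|^2+\int\|\Xi_t\|^2+\sup\|Z_t\|^2\Bigr).
\end{equation}
By Eq.~\eqref{eq:diss}, both $\sup\|Z_t\|^2$ and $\int\sum_\mu\|[L_\mu,Z_t]\|^2$ are at most $\|Z_0\|^2+2\int N(Z_t)N^*(\Xi_t)$.
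Inserting this in Eq.~\eqref{eq:obs} and using Young's inequality, we find
\begin{equation}
\label{eq:stab}
\sup\|Z_t\|^2+\epsilon\int N(Z_t)^2\le C\Bigl(\|Z_0\|^2+\frac1\epsilon\int N^*(\Xi_t)^2\Bigr).
\end{equation}

We apply Eq.~\eqref{eq:stab} twice.
First take $Z_t=X''_t$.
Since $\int\bar N_t^2\le C\int N(X_t)^2$ and $\bar N_t\le C\sup\|X_s\|$, Eqs.~\eqref{eq:close} and \eqref{eq:forced} give
\begin{equation}
\sup\|X_t\|^2+\epsilon\int N(X_t)^2\le C\|X\|^2+C\epsilon^2\Bigl(\sup\|X_t\|^2+\epsilon\int N(X_t)^2\Bigr).
\end{equation}
For small $\epsilon$ the left side is thus at most $C\|X\|^2$, and so $\int N^*(\Xi_t)^2\le C\epsilon^3\|X\|^2$.
Next take $Z_t=X''_t-e^{t\cL^\dagger}X$, which has the same source and $Z_0=\cS X$.
This gives $\sup\|Z_t\|\le C\epsilon\|X\|$.
Using Eq.~\eqref{eq:close} once more and letting $t_1\to\infty$, we conclude that
\begin{equation}
\label{eq:result}
\sup_{t\ge0}\Bigl(\|X_t-e^{t\cL^\dagger}X\|+\|\hat X_t-e^{t\cL^\dagger}X\|\Bigr)\le C\epsilon\|X\| .
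\end{equation}
Finally, $\Tr\rho_0Z=\langle\rho_0\sigma^{-1},Z\rangle$, and the Cauchy--Schwarz inequality gives Eq.~\eqref{eq:main}.

\subsection{Single heavy quark and quarkonium}
For a single quark, translation and color symmetry give $H_*=E_*(\vec p)$, and $B$ is also a function of $\vec p$.
Combining the sine and cosine modes, and omitting the cutoff factors, we obtain
\begin{equation}
L_{\vec ka}=\sum_{\vec p}\sqrt{\gamma_{\vec k}(\nu)}\,e^{i\theta_{\vec k}(\nu)}\,|\vec p+\vec k\rangle\langle\vec p\,|\,t^a,\qquad
\nu=E_*(\vec p)-E_*(\vec p+\vec k).
\end{equation}
At small $\nu$ the coefficient is $\sqrt{\gamma_{\vec k}(0)}\,[1+\nu/4T+\mathcal O(\nu^2)]$.
With $E_*\simeq\vec p^{\,2}/2M+{\rm const}$, this gives
\begin{equation}
L_{\vec ka}\simeq\sqrt{-\tilde D(\vec k)/\mathcal V}\;e^{i\vec k\cdot\vec x/2}\Bigl(1-\frac{\vec k\cdot\vec p}{4MT}\Bigr)e^{i\vec k\cdot\vec x/2}\,t^a,
\end{equation}
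which is the leading family of Lindblad operators in Ref.~\cite{Akamatsu}.

For a quarkonium, $H_*$ has a singlet block and an octet block.
The frequency $\nu$ in Eq.~\eqref{eq:L} then includes the recoil, the binding energy, and the singlet-octet splitting.
For a static pair at separation $\vec r$, the free energy $F(\vec r)$ defined by the Polyakov loop correlator is given by
\begin{equation}
\label{eq:free}
N_{\rm c}^2\,e^{-\beta F(\vec r)}=\Tr_{\rm color}e^{-\beta H_*(\vec r)} .
\end{equation}

\section{Heavy quark dynamics at long times}
\label{sec:long}

\subsection{Thermalization and dissociation}
Taking the supremum over $\|X\|_\infty\le1$ in Eq.~\eqref{eq:main} bounds the error in trace norm by $C\epsilon(\Tr\rho_0^2\rho_*^{-1})^{1/2}$.
For a single quark with $\rho_0=\varphi(\vec p)\rho_*$, this is at most $C\epsilon(\max\varphi)^{1/2}$.
The whole process of kinetic equilibration is thus controlled, although the number of scatterings in it diverges with $M$.

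For a quarkonium, let $\Pi$ project onto any set of eigenstates of $H_*$, such as a bound state with all its total momenta.
Take $\rho_0=\Pi\rho_*/\Tr\Pi\rho_*$ and $X=\Pi$.
The two factors in Eq.~\eqref{eq:main} cancel, leaving
\begin{equation}
\bigl|\Tr\Pi\rho_{\rm S}(t)-\Tr\Pi e^{t\cL}\rho_0\bigr|\le C\epsilon\qquad(t\ge0).
\end{equation}
This bound on the survival probability includes regeneration.
It holds however small the width or the equilibrium abundance of the state is.

\subsection{Spectral functions and diffusion}
We now prove Eq.~\eqref{eq:spectral}.
Shift $H$ by a constant so that $\Tr\sigma=1$.
Let $\cR=(z-\cL^\dagger)^{-1}$, so that $\Phi_{\rm L}=\langle X,\cR X\rangle$.
If $Z=\cR\Xi$, then $e^{zt}Z$ solves the master equation with source $e^{zt}\Xi$.
We insert it in Eq.~\eqref{eq:obs}, divide by $\int|e^{zt}|^2$, and let $t_1\to\infty$.
By Eq.~\eqref{eq:diss}, $2\,{\rm Re}\,z\,\|Z\|^2+\sum_\mu\|[L_\mu,Z]\|^2=2\,{\rm Re}\langle\Xi,Z\rangle$.
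Therefore
\begin{equation}
N(\cR\Xi)^2\le C\bigl(\epsilon^{-1}{\rm Re}\langle\Xi,\cR\Xi\rangle+\|\Xi\|^2\bigr).
\end{equation}
The same holds for the adjoint $\cR^*$, as noted in Appendix~\ref{app:C}.
It follows that
\begin{equation}
N(\cR\Xi)\le\frac C\epsilon N^*(\Xi),\qquad
N(\cR X)+N(\cR^*X)\le C\varrho,\qquad
\varrho^2\equiv\frac{{\rm Re}\,\Phi_{\rm L}}\epsilon+\|X\|^2 .
\end{equation}

Denote Laplace transforms by a tilde.
The source in Eq.~\eqref{eq:forced} and the differences in Eq.~\eqref{eq:close} are instantaneous terms plus convolutions with $X_t$, and we bounded their kernels.
Their transforms therefore obey the same bounds with $N(\tilde X)$ in place of $\bar N_t$.
Equation~\eqref{eq:forced} reads $\tilde X''=\cR X+\cR(\cS X+\tilde\Xi)$.
It gives $N(\tilde X)\le C\varrho+C\epsilon N(\tilde X)$, and hence $N(\tilde X)\le C\varrho$.
Since $\Phi$ is the transform of $\langle X,\hat X_t\rangle$,
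\begin{equation}
|\Phi-\Phi_{\rm L}|\le C\epsilon\|X\|N(\tilde X)+N(\cR^*X)\,N^*(\cS X+\tilde\Xi)
\le C\bigl(\|X\|^2+\epsilon^2\varrho^2\bigr),
\end{equation}
which is Eq.~\eqref{eq:spectral}.

If $X$ is a component of the heavy quark velocity, ${\rm Re}\,\Phi$ at $z\to0$ is the Green--Kubo integral for the spatial diffusion constant.
Write its Lindblad value as $\|X\|^2t_{\rm kin}$.
Its relative error is then at most $C(\epsilon+\tE/t_{\rm kin})$.

\subsection{Limits on the accuracy of other equations}
\subsubsection{Order of the error}
Take one static quark, $H=0$, and $X=t^b$.
Since $[t^a,[t^a,X]]=N_{\rm c}X$, perturbation theory at fixed $t$ gives
\begin{equation}
X_t=\Bigl[1-N_{\rm c}\int_0^tds\,(t-s)\,{\rm Re}\,g^2G^>_{00}(s,\vec 0)+\mathcal O(\epsilon^2)\Bigr]X .
\end{equation}
The integral is of order $\epsilon$ and is not linear in $t$.
Evolving twice for a time $t$ thus differs at order $\epsilon$ from evolving once for $2t$.
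No semigroup can therefore have an error $o(\epsilon)$.

\subsubsection{Necessity of the exact free energy}
Take a static quark-antiquark pair with $H=0$, so that the whole potential is induced by the medium.
Keep one pair of modes $\pm\vec k$ with the spectral function \eqref{eq:ohmic}.
Conditions (i)--(iii) hold.
We compare $\cL$ with two other generators $\cL'$, and assign a function $F'$ to each.
\begin{enumerate}
\item[(a)] The Lindblad operators are $\sqrt{\gamma_\mu(0)}A_\mu$, and the Hamiltonian is $V(\vec r)t_1^at_2^a$ plus a constant.
In this example the master equation and stochastic potential of Ref.~\cite{Akamatsu}, as well as the universal Lindblad equation \cite{NR,DBGG}, take this form.
The identity is stationary, and we put $F'=0$.
\item[(b)] The generator is Eq.~\eqref{eq:master} with $H_*$ truncated at first order in $\epsilon$, as the reference Hamiltonian is in Ref.~\cite{PC}.
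We define $F'$ by Eq.~\eqref{eq:free} with the same truncation.
\end{enumerate}

We first show that $F-F'$ is not constant.
The term of order $\epsilon^j$ in $\Tr_{\rm color}\sigma$ is a polynomial of degree at most $j$ in $c=\cos\vec k\cdot\vec r$.
The coefficient of $c^j$ comes from $j$ exchanges between the two particles.
It vanishes for $j=1$.
For $j=2$ it is positive, which settles (a).
The color factor for $j=2$ does not depend on the order of the vertices, so the truncation in (b) reproduces this coefficient.
For $j=3$ the color factor is $-(d^{abc}d^{abc}+\eta f^{abc}f^{abc})/16$, where $\eta=1$ if the cyclic orders on the two lines agree and $\eta=-1$ otherwise.
The truncation exponentiates a single exchange and so puts $\eta=1$ throughout.
The Euclidean propagator is positive, so $F-F'$ has a nonzero term $\epsilon^3c^3$.
In both cases we can thus fix $\vec r$ with $\sin\vec k\cdot\vec r\ne0$ and $\vec\nabla(F-F')\ne0$ for all small $\epsilon$.

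Now let the pair be in one of two configurations $\vec r$ and $\vec s$, a small distance $\delta$ apart along $\vec k$.
All three generators preserve the space of operators $|\vec r\,\rangle\langle\vec s\,|\otimes(\text{color matrix})$, and depend smoothly on $\vec s$ there.
Let $X=|\vec r\,\rangle\langle\vec s\,|\otimes1$.
At $\delta=0$ the $A_\mu$ generate all color matrices, and so do the Lindblad operators for small $\epsilon$.
Equation~\eqref{eq:diss} holds for each generator in the inner product of its own stationary state.
It shows that the evolution is a contraction and that zero is a simple eigenvalue at $\delta=0$, with left and right eigenvector $X$.

For small $\delta$ the eigenvector is $X+\mathcal O(\delta)$, and the eigenvalue is $\langle X,\cL^\dagger X\rangle/\|X\|^2+\mathcal O(\delta^2)$.
The dissipator contributes $\mathcal O(\delta^2)$, because each of its two commutators is $\mathcal O(\delta)$.
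The Hamiltonian contributes $i$ times the color average of $H_*(\vec r)-H_*(\vec s)$, and this average is $F(\vec r)-F(\vec s)+\mathcal O(\delta^2)$.
The same holds for $\cL'$ with $F'$; in case (a) the average vanishes because $\Tr t_1^at_2^a=0$.
For $t=\mathcal O(1/\delta)$ we therefore have
\begin{equation}
e^{t\cL^\dagger}X=e^{it[F(\vec r)-F(\vec s)]}X+\mathcal O(\delta),\qquad
e^{t\cL'^\dagger}X=e^{it[F'(\vec r)-F'(\vec s)]}X+\mathcal O(\delta).
\end{equation}
At some such time the two phases differ by $\pi$.
Let $\rho_0$ be the equal superposition of $\vec r$ and $\vec s$ with equilibrium color, and let $\delta\to0$ at fixed $\epsilon$.
The product of the two square roots in Eq.~\eqref{eq:main} tends to $1$.
So does the difference between the two predictions for $\Tr X\rho$.
Since $\cL$ is accurate to $C\epsilon$, the error of $\cL'$ is at least $1-C\epsilon-o(1)$.

This failure occurs at very long times, and it does not by itself affect simulations over the lifetime of a fireball.
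It shows that Eq.~\eqref{eq:main} could not have been obtained by better estimates for the existing equations.

\section{Summary}
\label{sec:summary}
We have shown that one Lindblad equation reproduces the heavy quark influence functional with an error of order $\Gamma\tE$ at all times, for any mass and volume.
Its stationary state is the exact equilibrium state.
The bound covers thermalization, survival probabilities, spectral functions, and the diffusion constant.
The price is that the Hamiltonian of mean force is needed to all orders.
It has no closed form, but it is an equilibrium quantity defined in imaginary time.

Several limitations remain.
The bound is weighted by $\Tr\rho_0^2\rho_*^{-1}$, so it is not uniform in trace norm over all initial states.
We have not evaluated the constants, and we make no claim at $g\sim2$.
The continuum Coulomb problem is covered only with the cutoff (ii).
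The full hard thermal loop propagator, with its Landau cut and plasmon pole, does not satisfy (i) and (iii).
Like Ref.~\cite{Akamatsu}, we have also omitted magnetic couplings and connected correlators of three or more gluons, so the result concerns the Gaussian influence functional and not QCD itself.
Equation~\eqref{eq:exact} does not rely on a Gaussian medium, and it may serve as a starting point for including those correlators.

\appendix
\section{HAMILTONIAN OF MEAN FORCE}
\label{app:A}
Here we prove Eqs.~\eqref{eq:F1}--\eqref{eq:F4}.
Put $\lambda(J)=|J|+\ell(J)$, which is submultiplicative by Eq.~\eqref{eq:leibniz}.
A shift of the integration variable gives $N(X^0(t))\le w(t)N(X)$.
Hence $\ell(J^0(t))\le w(t)\ell(J)$, while $|J^0(t)|=|J|$.

Let $k_y$ be the rapid kernel with $\int ds\,k_y(s)e^{-i\nu s}=\chi(\nu)e^{\nu y}$, for $|y|\le6\beta$.
By (ii),
\begin{equation}
\label{eq:repro}
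A^0_\mu(t+iy)=\int ds\,k_y(s)A^0_\mu(t+s).
\end{equation}
Thus $|A^0(t+iy)|\le C$ for $|y|\le5\beta$, and $N(X)\le C\|X\|_0$.
The Cauchy--Schwarz inequality in $s$ gives $\ell(A^0(t+iy))\le w(t)$.

The operator $b=e^{\beta H}\sigma$ is the medium average of the ordered exponential of $-\int_0^\beta ds\sum_\mu A^0_\mu(-is)\phi_\mu(-is)$.
Each propagator in its Wick series is at most $\epsilon p_\mu$, and the pairings and ordered integrals for $m$ propagators give $(\beta^2/2)^m/m!$.
We expand the commutator with $X$ by the Leibniz rule and use $\sum_\mu p_\mu\|[J_\mu,X]\|_0\le\ell(J)N(X)$.
This yields
\begin{equation}
\lambda\bigl(b^0(iy)-1\bigr)\le e^{C\epsilon\beta^2}-1\le C\epsilon\beta^2\qquad(|y|\le4\beta).
\end{equation}
Let $u(z)=e^{izH_*}e^{-izH}$.
Then $u(4i\beta)$ is the product of the $b^0(ij\beta)$ with $j=1,\dots,4$, and $u(-4i\beta)$ is the product of the $b^0(-ij\beta)^{-1}$ with $j=0,\dots,3$.
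So $v=u(-4i\beta)-u(4i\beta)$ has $\lambda(v)\le C\epsilon\beta^2$.

Between an eigenvector of $H_*$ on the left and one of $H$ on the right, with energy difference $\omega$, the operators $u(z)$, $h$, and $v$ multiply the overlap by $e^{iz\omega}$, $\omega$, and $2\sinh4\beta\omega$.
For $|y|\le3\beta$ we therefore have
\begin{equation}
\label{eq:interp}
u(iy)-1=\int ds\,\kappa_1(s)\,u(\beta s)v^0(\beta s),\qquad
\beta\,u(iy)h^0(iy)=\int ds\,\kappa_2(s)\,u(\beta s)v^0(\beta s).
\end{equation}
Here $\int ds\,\kappa_{1,2}(s)e^{is\beta\omega}$ are $(e^{-y\omega}-1)/(2\sinh4\beta\omega)$ and $\beta\omega e^{-y\omega}/(2\sinh4\beta\omega)$.
These are Schwartz functions of $\beta\omega$, uniformly in $y$, so both kernels are rapid.

For real $t$, $u(t)$ is unitary.
The first formula thus gives $\|u(iy)^{\pm1}\|_\infty\le C$.
Since
\[
e^{\beta H/2}e^{itH_*}e^{-\beta H/2}=u(-i\beta/2)^{-1}e^{itH_*}u(-i\beta/2),
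\]
it follows that $|u(t)^{\pm1}|\le C$.
From $\dot u=iu\,h^0(t)$ we get $\partial_t(uXu^{-1})=iu[h^0(t),X]u^{-1}$, and hence $\ell(u(t)^{\pm1})\le w(t)\ell(h)$.
The second formula at $y=0$ now gives
\begin{equation}
|h|\le C\epsilon,\qquad \ell(h)\le C\epsilon\,[1+\ell(h)] .
\end{equation}
So $\ell(h)\le C\epsilon$, provided it is finite.
To ensure this, we run the argument with $N+\delta\|\cdot\|_0$ in place of $N$ and let $\delta\to0$ at the end.

Returning to Eq.~\eqref{eq:interp} and using $u(t+iy)=u(t)\,e^{it\cH_0}u(iy)$, we find for $z=t+iy$
\begin{equation}
|u(z)^{\pm1}|\le C,\qquad \lambda\bigl(u(z)^{\pm1}-1\bigr)\le\epsilon w(t),\qquad \lambda(h^0(iy))\le C\epsilon .
\end{equation}
Equation~\eqref{eq:F1} follows from $\langle Y,X\rangle=\langle Y,Xu(i\beta)\rangle_0$.
Equation~\eqref{eq:F2} follows from $X(t)-X^0(t)=[u(t),X^0(t)]u(t)^{-1}$.
The relation $J(z)=u(z)J^0(z)u(z)^{-1}$ gives Eq.~\eqref{eq:F3} and the first two terms of Eq.~\eqref{eq:F4}.
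For the last term, compare $\bar A(t+iy)=\int ds\,k_y(s)A(t+s)$ with Eq.~\eqref{eq:repro}.

\section{SUMS OF DIAGRAMS}
\label{app:B}
\subsection{Memory kernel}
In the interaction picture of $H+H_{\rm E}$,
\begin{equation}
\cJ(t)X=\sum_{m\ge0}i^m\int_{0<t_1<\dots<t_m<t}
Q_0\bigl[\HI(t_1),\cdots Q_0\bigl[\HI(t_m),[\HI(t),X^0(t)]\bigr]\cdots\bigr].
\end{equation}
We need $\langle O,\cJ(t)X\rangle$ for $O=Y$ and $O=[\HI,Y]$.
We also expand $e^{-\beta H_{\rm tot}}$ in $\HI(-is)$ and apply Wick's theorem.
The imaginary-time vertices and the vertex in $O$ are assigned the real time $0$.

Replacing the $j$th $Q_0$ with $P_0$ selects the pairings in which the fields at $t_j,\dots,t_m,t$ are paired among themselves.
By inclusion and exclusion, the factors $Q_0$ keep exactly the pairings in which this happens for no $j$.
Every time in $(0,t)$ is then spanned by a propagator, so the real-time lengths of the propagators add up to at least $t$.
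By (i), we may extract a factor $e^{-t/2}$ and bound each propagator of length $\Delta t$ by $\epsilon p_\mu e^{-\Delta t/2}$.
After this we sum over all pairings without restriction.

By Eqs.~\eqref{eq:leibniz} and \eqref{eq:F3}, the heavy quark trace is at most a factor $C$ per vertex, times $\|[A_\mu,X]\|_0$, times either $\|Y\|_0$ or $\|[A_{\mu'},Y]\|_0$.
There are three kinds of propagators.
Those joining two integrated vertices exponentiate to at most $e^{C\epsilon(1+t)}$.
One joining $[A_\mu,X]$ to an integrated vertex gives $C\epsilon N(X)$ together with that commutator, and likewise for $Y$.
One joining the two commutators gives $C\epsilon N(Y)N(X)$.

For $O=Y$ this proves Eq.~\eqref{eq:J}.
For $O=[\HI,Y]$, the diagrams with more than one propagator add up to at most $C\epsilon^2(1+t)e^{-t/2+C\epsilon t}N(Y)N(X)$.
The remaining diagram is $\sum_\mu G_\mu(-t)\langle[A_\mu,Y],e^{it\cH_0}[A_\mu,X]\rangle_0$.
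By Eqs.~\eqref{eq:F1} and \eqref{eq:F2}, it agrees with $\cK_1$ within the error allowed in Eq.~\eqref{eq:K}.
Finally,
\begin{equation}
\langle Y,\cK(t)X\rangle=\langle[\HI,Y],\cJ(t)X\rangle-\langle P\cJ(0)Y,P\cJ(t)X\rangle,
\end{equation}
and Eq.~\eqref{eq:J} bounds the last term.
This proves Eq.~\eqref{eq:K}.

\subsection{Instantaneous term}
Let $\mathcal IX=(\cH-\cH_*)X=[\HI-h,X]$, so that $\cT=P\mathcal I$.
By Eq.~\eqref{eq:Hstar} and the cyclicity of the trace, the function $s\mapsto\langle e^{s\cH_*}Y,e^{-s\cH}X\rangle$ takes the same value at $s=0$ and $s=\beta$.
Its derivative, $-\langle\mathcal Ie^{s\cH_*}Y,e^{-s\cH}X\rangle$, thus integrates to zero.
We insert $e^{-s\cH}X=e^{-s\cH_*}X-\int_0^sds'\,e^{-(s-s')\cH}\mathcal Ie^{-s'\cH_*}X$ and obtain
\begin{equation}
\int_0^\beta\!ds\,\langle e^{s\cH_*}Y,\cT e^{-s\cH_*}X\rangle
=\int_0^\beta\!ds\int_0^s\!ds'\,\langle\mathcal Ie^{s\cH_*}Y,e^{-(s-s')\cH}\mathcal Ie^{-s'\cH_*}X\rangle\equiv\mathcal E(Y,X).
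\end{equation}
If $\cH_*X=\omega X$ and $\cH_*Y=(\omega+\xi)Y$, the left side is $\langle Y,\cT X\rangle(e^{\beta\xi}-1)/\xi$.
The function $\kappa(t)=\pi/[2\beta^2\cosh^2(\pi t/\beta)]$ has the Fourier transform $\xi/[2\sinh(\beta\xi/2)]$.
Therefore
\begin{equation}
\label{eq:Texact}
\langle Y,\cT X\rangle=\int dt\,\kappa(t)\,\mathcal E\bigl(Y(t+i\beta/2),X(t-i\beta/2)\bigr).
\end{equation}

Put $r=s-s'$, $z'=-t+i(s-\beta/2)$, and $z=-t+i(\beta/2-s')$.
The integrand at fixed $t,s,s'$ is
\begin{equation}
Z_{\rm E}^{-1}\Tr\Bigl(e^{-(\beta-r)H_{\rm tot}}[\HI-h,Y(-z')]^\dagger\,e^{-rH_{\rm tot}}[\HI-h,X(-z)]\Bigr).
\end{equation}
Expand both exponentials in $\HI-h$ around $H_*+H_{\rm E}$, and write $[J,X(-z)]=e^{-iz\cH_*}[J(z),X]$.
The exponentials of $H_*$ combine to $1$ between the two commutators and to $\sigma$ on the other side of the trace.
Each heavy quark trace thus takes the form
\begin{equation}
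\Tr\bigl(\sigma\,U_1[J'(z'),Y]^\dagger\,U_2[J(z),X]\bigr).
\end{equation}
Here $J$ and $J'$ are $A_\mu$ or $h$, and $U_{1,2}$ are products of these operators at times with imaginary part at most $2\beta$ in modulus.

Each propagator and each $h$ carries a factor $\epsilon$.
We sum the series as before, using Eqs.~\eqref{eq:F3} and \eqref{eq:F4}.
The only term of first order is
\begin{equation}
\sum_\mu G_\mu(-ir)\bigl\langle[A_\mu(z'),Y],[A_\mu(z),X]\bigr\rangle,
\end{equation}
and the rest is at most $\epsilon^2w(t)N(Y)N(X)$.
Replacing $A$ with $\bar A$ costs the same amount.
Since $\beta^2\int dt\,\kappa(t)w(t)\le C$, Eq.~\eqref{eq:Texact} gives Eqs.~\eqref{eq:T} and \eqref{eq:qT}.

\section{CONTROL OF THE COMMUTATORS BY THE DISSIPATOR}
\label{app:C}
Here we prove Eq.~\eqref{eq:obs}.
Let $\mathcal N^2=\int N(Z_t)^2$, and let $\Lambda^2$ be the bracket on the right side of Eq.~\eqref{eq:obs}.

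By (iii), $L_\mu=\sqrt{\Gamma_\mu}\int ds\,k_\mu(s)A_\mu(s)$ with a rapid kernel.
Define $J_\mu=\int ds\,k_\mu(s)A^0_\mu(s)$.
Then $|J|\le C$, and the family $J_\mu-L_\mu/\sqrt{\Gamma_\mu}$ has $\ell\le C\epsilon$ by Eq.~\eqref{eq:F4}.
By (ii) and (iii) the definition can be inverted:
\begin{equation}
\label{eq:invert}
A_\mu=\int dr\,\tilde k_\mu(r)J^0_\mu(r),
\end{equation}
where $\tilde k_\mu$ is the rapid kernel with Fourier transform $\chi e^{-i\theta_\mu}\sqrt{\Gamma_\mu/\gamma_\mu}$.
Put
\begin{equation}
m(s)^2=\int_0^{t_1}dt\sum_\mu p_\mu\|[J^0_\mu(s),Z_t]\|_0^2 .
\end{equation}
Since $p_\mu/\Gamma_\mu=1/\epsilon$, we have $m(0)\le C(\Lambda+\epsilon\mathcal N)$.

To bound $m(s)$, write $\dot Z_t=i\cH_0Z_t+\Delta_t$ with $\Delta_t=i[h,Z_t]-\cD[q^{\rm L}]Z_t+\Xi_t$.
Then $\|\Delta_t\|_0\le C(\epsilon N(Z_t)+\|\Xi_t\|)$.
We have $\|[J^0_\mu(s),Z_t]\|_0=\|[J_\mu,e^{-is\cH_0}Z_t]\|_0$, and for $t-s\in[0,t_1]$
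\begin{equation}
e^{-is\cH_0}Z_t=Z_{t-s}+\int_{t-s}^tdt'\,e^{i(t-s-t')\cH_0}\Delta_{t'} .
\end{equation}
The other values of $t$ form a set of length at most $|s|$.
Minkowski's inequality gives
\begin{equation}
m(s)\le m(0)+C|s|\Bigl(\int\|\Delta_t\|_0^2\Bigr)^{1/2}+C|s|^{1/2}\sup\|Z_t\|
\le C(1+|s|)(\Lambda+\epsilon\mathcal N).
\end{equation}
By Eq.~\eqref{eq:invert}, the same bound holds with $A$ in place of $J$.
We square it and integrate with the weight $(1+s^2)^{-2}$.
This gives $\mathcal N\le C(\Lambda+\epsilon\mathcal N)$, which implies Eq.~\eqref{eq:obs} for small $\epsilon$.

The adjoint of $\cL^\dagger$ for $\langle\cdot,\cdot\rangle$ is $-i\cH_*-\cD[q^{\rm L}]^*$, and it also obeys Eq.~\eqref{eq:diss}.
The argument above applies to it with $Z_{t+s}$ in place of $Z_{t-s}$.

\begin{thebibliography}{99}
\bibitem{Lindblad} G.~Lindblad, Commun. Math. Phys. {\bf 48}, 119 (1976); V.~Gorini, A.~Kossakowski, and E.~C.~G.~Sudarshan, J. Math. Phys. {\bf 17}, 821 (1976).
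\bibitem{Akamatsu} Y.~Akamatsu, Phys. Rev. D {\bf 91}, 056002 (2015), arXiv:1403.5783.
\bibitem{FV} R.~P.~Feynman and F.~L.~Vernon, Ann. Phys. (N.Y.) {\bf 24}, 118 (1963).
\bibitem{Review} Y.~Akamatsu, Prog. Part. Nucl. Phys. {\bf 123}, 103932 (2022), arXiv:2009.10559.
\bibitem{BE} J.-P.~Blaizot and M.~A.~Escobedo, JHEP {\bf 06} (2018) 034; arXiv:1803.07996; S.~Delorme, R.~Katz, T.~Gousset, P.~B.~Gossiaux, and J.-P.~Blaizot, arXiv:2402.04488.
\bibitem{BESV} N.~Brambilla, M.~A.~Escobedo, J.~Soto, and A.~Vairo, Phys. Rev. D {\bf 96}, 034021 (2017).
\bibitem{YM} X.~Yao and T.~Mehen, Phys. Rev. D {\bf 99}, 096028 (2019).
\bibitem{BLMV} N.~Brambilla, A.~Y.-T.~Lin, T.~Magorsch, and A.~Vairo, arXiv:2611.00194.
\bibitem{DBGG} A.~Daddi Hammou, J.-P.~Blaizot, P.~B.~Gossiaux, and T.~Gousset, arXiv:2608.15347.
\bibitem{NR} F.~Nathan and M.~S.~Rudner, Phys. Rev. B {\bf 102}, 115109 (2020).
\bibitem{SA} M.~Scandi and \'A.~M.~Alhambra, arXiv:2505.20064.
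\bibitem{AN} J.~Agerskov and F.~Nathan, arXiv:2603.04504.
\bibitem{Merkli} M.~Merkli, Ann. Phys. (N.Y.) {\bf 412}, 167996 (2020).
\bibitem{IM} T.~Ikeuchi and T.~Mori, arXiv:2604.21366.
\bibitem{PC} J.-H.~Pei and J.-F.~Chen, arXiv:2611.24911.
\bibitem{CKG} C.-F.~Chen, M.~J.~Kastoryano, and A.~Gily\'en, arXiv:2311.09207; Z.~Ding, B.~Li, and L.~Lin, arXiv:2404.05998.
\bibitem{TT} G.~Timofeev and A.~Trushechkin, arXiv:2204.00599.
\bibitem{Mori} H.~Mori, Prog. Theor. Phys. {\bf 33}, 423 (1965).
\bibitem{Kato} T.~Kato, Math. Ann. {\bf 162}, 258 (1966).
\end{thebibliography}

\end{document}
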